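\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\uRep{\underline{\operatorname{Re}}\!\operatorname{p}}
\newcommand{\D}{\uRep_q(O_\delta)}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hO}{\widehat{\mathcal{O}}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
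\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Thick ideals at a root of unity]{Thick ideals in the quantum Deligne category $\D$ at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the thick ideals in the Kauffman deformation $\D$ of Deligne's category when $q$ is a root of unity of odd order $\ell>1$. They correspond to the lower sets of an explicit infinite poset of partitions, and membership is decided by a family of nonnegative dimension functions. On the way we classify the thick ideals of tilting modules for quantum $SO(2n)$, with no assumption relating $\ell$ to the Coxeter number.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. A \emph{thick ideal} in an additive braided category is a class of objects closed under finite direct sums, retracts, and tensoring with arbitrary objects. Comes and Heidersdorf \cite{CH} proved that for $\delta\in\Z$ the nonzero thick ideals of Deligne's category $\uRep(O_\delta)$ form a chain $\I_0\supset\I_1\supset\cdots$, governed by a single integer $k(\lambda)$ attached to each indecomposable object. Coulembier \cite{Co1} then showed that these account for all tensor ideals of morphisms as well. Heidersdorf and Wenzl \cite{HW} gave a general construction of chains of thick ideals, which also applies to the quantum deformations of Deligne's categories. To our knowledge there has been no classification for these deformations at a root of unity. In this paper we extend the classification of \cite{CH} from $q=1$ to all roots of unity of odd order. The answer is no longer a chain.

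\subsection{The quantum Deligne category}
Replacing Brauer diagrams by tangles modulo the Kauffman skein relations gives a ribbon category $\mathcal C(q,r)$. The endomorphism algebras of the tensor powers of its generator are the Birman--Murakami--Wenzl algebras. Suppose $q^2$ has odd order $\ell>1$. If $r\notin\pm q^{\Z}$ there are no nonzero proper thick ideals. Otherwise we may assume that $q$ has order $\ell$ and $r=q^{\delta-1}$ with $\delta\in\Z$ (see \S\ref{parameters}), and we write $\D$ for the category.

\subsection{Classification of thick ideals}\label{intro:ideals}
Let $\PP$ be the set of partitions $\tau$ such that all parts are less than $\ell$, every even part has even multiplicity, and $|\tau|\equiv\delta\pmod\ell$. Put
\[
k_j(\tau)=\sum_i\Big(\min(\tau_i,j)-\frac{j\,\tau_i}{\ell}\Big)\qquad(1\le j<\ell),
\]
and declare $\tau\le\tau'$ if $k_j(\tau)\ge k_j(\tau')$ for all $j$. These $\ell-1$ numbers take over the role of $k(\lambda)$. We write $\gen X$ for the thick ideal generated by $X$.

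\begin{theorem}\label{main}
Let $q$ have odd order $\ell>1$ and let $\delta\in\Z$. There is a surjection $X\mapsto\tau(X)$ from the indecomposable objects of $\D$ onto $\PP$ with the following properties.
\begin{enumerate}
\item $X'\in\gen X$ if and only if $\tau(X')\le\tau(X)$. Hence the lattice of thick ideals of $\D$ is isomorphic to the lattice of lower sets of $\PP$.
\item For each $\tau\in\PP$, formula \eqref{dim} defines an additive and multiplicative function $\dim_\tau$ on objects, with nonnegative real values. For indecomposable $X$ we have $\dim_\tau X>0$ if and only if $\tau\le\tau(X)$.
\end{enumerate}
\end{theorem}

It follows that every thick ideal is generated by one object, and that the nonzero prime thick ideals are exactly the kernels of the functions $\dim_\tau$ (Corollary \ref{primes}). For all $\ell$ and $\delta$ there are arbitrarily large families of pairwise incomparable thick ideals (Example \ref{example}).

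\subsection{Tilting modules}
There are functors from $\D$ to tilting modules for $U_q(\mathfrak{so}_N)$ with $N\equiv\delta\pmod \ell$. Rui and Song \cite{RS} used such functors to find the decomposition numbers of the Birman--Murakami--Wenzl algebras. Ostrik \cite{Os} classified the thick ideals of tilting modules by cells, and so by nilpotent orbits. See \cite{CEO,Co2} for the recent extension to prime ideals of morphisms. This theory assumes that the fundamental alcove contains a weight. We have to let $N\to\infty$ with $\ell$ fixed, so all blocks are singular. Theorem \ref{finite rank} extends Ostrik's theorem to that range.

Two further steps are needed. The first is to compare the orbits attached to one object for different $N$. We do this by showing that tilting characters are nonnegative at certain points of the torus, and that their vanishing detects the orbit (Theorem \ref{positivity}). The second is to realize every orbit inside $\D$, which does not see all tilting modules. For this we use Schur functions of $\ell$-cores (Proposition \ref{core}).

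We rely on Soergel's character formula and on the results of Lusztig, Xi and Bezrukavnikov on cells, stated in Theorems \ref{soergel} and \ref{cells}. Lemma \ref{lie} is modelled on the known generators of affine Schur algebras \cite{DDF,FLLLW}. Our use of the Perron--Frobenius theorem is close to the study of Frobenius--Perron dimensions for distinguished orbits in \cite{OU}.

\section{The category $\D$}

\subsection{The Kauffman category}
Let $q,r\in\C^\times$ with $q^2\ne1$. The Kauffman category has objects $0,1,2,\dots$. Its morphisms are linear combinations of framed unoriented tangles modulo the following relations. The crossing $\sigma$ satisfies
\[
\sigma-\sigma^{-1}=(q-q^{-1})(\id-\cup\circ\cap),
\]
a positive twist equals $r$, and a circle equals $1+(r-r^{-1})/(q-q^{-1})$. We have $\End(0)=\C$. The space $\Hom(a,b)$ is spanned by a set of tangles containing one diagram, with the least possible number of crossings, for each matching of the $a+b$ endpoints \cite{Tu,Mo}.

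Let $\mathcal C(q,r)$ be obtained by adjoining direct sums and images of idempotents, and write $V$ for the object $1$. This is a Krull--Schmidt ribbon category. In such a category a thick ideal is determined by its indecomposable objects, and
\begin{equation}\label{retract}
X'\in\gen X\iff X'\text{ is a retract of }X'\otimes X^*\otimes X .
\end{equation}
Indeed, $\id_{X'}\otimes\operatorname{ev}_X$ is a split epimorphism when $X'=Z\otimes X$, and this property passes to retracts of $X'$.

\subsection{Reduction of the parameters}\label{parameters}

\begin{proposition}
If $r\notin\pm q^\Z$, then $\mathcal C(q,r)$ has no nonzero proper thick ideal.
\end{proposition}

\begin{proof}
Let $Z_k$ be the space of $v\in\Hom(0,2k)$ with $u\circ v=0$ for all $u\in\Hom(2k,0)$. If a nonzero summand $X$ of $V^{\otimes k}$ lies in a proper thick ideal, then $\one$ is not a retract of $X\otimes X^*$. So the coevaluation of $X$ gives a nonzero element of $Z_k$.

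Take $k$ minimal with $Z_k\ne0$. Then $k>0$ and all caps kill $Z_k$, so the braid group acts on $Z_k$ through the Hecke algebra. The double braiding of the last strand with all the others is a Jucys--Murphy element, whose eigenvalues are powers of $q^2$. By the ribbon axioms it acts on $\Hom(0,2k)$ as $r^{-2}$. Hence $r\in\pm q^\Z$.
\end{proof}

The substitutions $\sigma\mapsto-\sigma$ and $\sigma\mapsto-\sigma^{-1}$ give monoidal equivalences of $\mathcal C(q,r)$ with $\mathcal C(-q,-r)$ and $\mathcal C(q,-r^{-1})$. So when $q^2$ has odd order only the following case remains. \emph{From now on $q$ has odd order $\ell\ge3$, $\delta\in\Z$, and $\D=\mathcal C(q,q^{\delta-1})$.}

\subsection{Orthogonal quantum groups}\label{quantum}
For $N=2n\ge4$ let $\T_N$ be the category of tilting modules with weights in $\Z^n$ for Lusztig's quantum group $U_q(\mathfrak{so}_N)$. Tilting modules are preserved by tensor products, duals, and restriction to Levi subalgebras. The dimension of a $\Hom$ space between them is the same as for the $\mathfrak{so}_N$-modules with the same characters \cite{AP,Ka}.

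Call $N$ \emph{admissible} if $N\ge4$ is even and $N\equiv\delta\pmod\ell$. For such $N$ there is a monoidal functor $F_N:\D\to\T_N$ sending $V$ to the vector representation $V_N$ \cite{FRT,Tu}. We need only the shape of the formulas. Number a weight basis $v_{\pm1},\dots,v_{\pm n}$ of $V_N$ from the middle outwards. Cups and caps pair $v_i$ with $v_{-i}$, with powers of $q$ as coefficients, and
\begin{equation}\label{R}
\sigma(v_i\otimes v_j)=a_{ij}\,v_j\otimes v_i+b_{ij}\,v_i\otimes v_j+\sum_k c_{ijk}\,v_k\otimes v_{-k}.
\end{equation}
Here $a_{ij}$ is a power of $q$, and $c_{ijk}=0$ unless $j=-i$. None of these coefficients depends on $n$.

The next lemma is a standard form of Schur--Weyl duality (compare \cite{RS}).

\begin{lemma}\label{stable}
If $N$ is admissible and $a+b<N$, then $F_N$ is bijective on $\Hom(a,b)$.
\end{lemma}

\begin{proof}
Both spaces vanish if $a+b$ is odd, so by duality we may take $(a,b)=(2k,0)$. By classical invariant theory the dimension of the target is the number of matchings. It remains to show that the images of the spanning diagrams $D_m$ are independent.

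For a matching $m'$, let $u_{m'}$ be the basis tensor with $v_j$ and $v_{-j}$ at the ends of the $j$th pair. Expand $F_N(D_m)u_{m'}$ using \eqref{R}, so that each crossing is either kept or smoothed. A term vanishes unless the resulting strands realize $m'$. If some crossing is smoothed, then $m'$ has fewer crossings than $m$. If none is, then $m'=m$ and the term is a power of $q$. So the matrix $(F_N(D_m)u_{m'})$ is triangular and invertible.
\end{proof}

We view characters of objects of $\T_N$ as functions of $t\in(\C^\times)^n$.

\begin{lemma}\label{cycle}
For $X\in\D$ and admissible $N$,
\[
\ch F_{N+2\ell}(X)(t,1,q,\dots,q^{\ell-1})=\ch F_N(X)(t).
\]
\end{lemma}

\begin{proof}
Restrict to the Hopf subalgebra $U_q(\mathfrak{sl}_\ell)$ acting on the outer basis vectors. Then $V_{N+2\ell}=U\oplus V_N\oplus U^*$, where $V_N$ is trivial and $U$ is simple of quantum dimension zero. Hence $V_{N+2\ell}^{\otimes a}=V_N^{\otimes a}\oplus M_a$, and every endomorphism of $M_a$ has quantum trace zero. In particular a map between trivial modules that factors through $M_a$ is zero. So taking the blocks $V_N^{\otimes a}\to V_N^{\otimes b}$ of the maps $F_{N+2\ell}(f)$ defines a monoidal functor. It agrees with $F_N$ on cups, caps and crossings, so it equals $F_N$.

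Let $X$ be the image of an idempotent $f\in\End(a)$. The pivotal element $K$ of $U_q(\mathfrak{sl}_\ell)$ has each $\ell$th root of unity once as an eigenvalue on $U$. So the left side is the trace of $F_{N+2\ell}(f)\,tK$. The block on $V_N^{\otimes a}$ contributes the right side. Since $t$ commutes with $U_q(\mathfrak{sl}_\ell)$, the block on $M_a$ contributes a quantum trace, which is zero.
\end{proof}

\section{Ideals of characters}\label{characters}

In this section $G$ is $GL_N$, or $SO_N$ with $N\ge4$ even, and $\g$ is its Lie algebra. We use the antidiagonal form, so that the diagonal matrices form a maximal torus $T$. Let $W$ be the Weyl group, $R=\C[T]^W$ and $\rho=(\dim T-1,\dots,1,0)$. Put
\[
\Delta=\sum_{y\in W}\sgn(y)e^{y\rho},\qquad
\chi:\C[T]\to R,\quad \chi(f)=\Delta^{-1}\sum_{y\in W}\sgn(y)\,y(f).
\]
The letter $Y$ always denotes a closed $G$-stable subset of the nilpotent cone. We attach to $Y$ an ideal of $R$ and compute its zeros.

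\subsection{Equivariant $K$-theory}
Let $U$ be a finite dimensional $T$-module and $Z\subseteq U$ a closed $T$-stable subset. The classes of equivariant coherent sheaves supported on $Z$ span an ideal $J(Z,U)$ of $K^T(U)\otimes\C=\C[T]$.

\begin{lemma}\label{K}
\begin{enumerate}
\item If $U'\subseteq U$ is a submodule and $Z'=Z\cap U'$, then
\[
\textstyle\prod_\alpha(1-e^{-\alpha})\,J(Z',U')\subseteq J(Z,U)\subseteq J(Z',U'),
\]
where $\alpha$ runs over the weights of $U/U'$.
\item Restriction to a subtorus sends $J(Z,U)$ into the corresponding ideal for that subtorus.
\item If $s\in T$ acts trivially on $U$, then $J(Z,U)$ vanishes at $s$ if and only if $Z\ne U$.
\item Suppose the action extends to a connected reductive group $L$ with maximal torus $T$, preserving $Z$. Put $d=\prod(1-e^{-\alpha})$, the product over the positive roots of $L$. Then $J(Z,U)$ is stable under $D_L(f)=\sum_{y\in W_L}y(f/d)$.
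\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by direct image and derived inverse image along $U'\to U$, and (2) is clear. In (3), a sheaf is the direct sum of its eigensheaves for $s$. The class of each has value at $s$ equal to the eigenvalue times the generic rank. For (4), let $B$ be a Borel subgroup of $L$. The composite
\[
K^T(Z)=K^L(L/B\times Z)\to K^L(Z)\to K^T(Z)
\]
commutes with direct image to $U$, and on $U$ it is $D_L$ by the Weyl character formula \cite[\S5.2, \S6.1]{CG}.
\end{proof}

Let $\fn$ be the sum of the positive root spaces and put $J_Y=J(Y\cap\fn,\fn)$. For a simple root $\alpha$, apply (1) and (4) to the nilradical of the corresponding minimal parabolic. This shows $f-e^{-\alpha}s_\alpha(f)\in J_Y$ for all $f\in J_Y$. Hence $J_Y$ is $W$-stable and independent of the choice of positive roots.

Write $f^{(\ell)}(t)=f(t^\ell)$, and let $I_Y\subseteq\C[T]$ be the ideal generated by $J_Y^{(\ell)}$. Define
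\[
\fa_Y=\chi(I_Y)=\{f\in R\mid f\Delta\in I_Y\}.
\]
The two descriptions agree because $I_Y$ is $W$-stable. Clearly $\fa_Y$ is an ideal of $R$.

\subsection{Local description}
Let $t\in T$ and $s=t^\ell$. Call a real diagonal matrix $\gamma\in\g$ \emph{adapted} to $t$ if it acts by a scalar $\gamma(a)$ on the $a$-eigenspace of $t$ in $\C^N$, and $\gamma(a)\ne\gamma(b)$ whenever $a\ne b$ and $a^\ell=b^\ell$. For $SO_N$ we need $\gamma(a^{-1})=-\gamma(a)$. This can be arranged because $\ell$ is odd, so that $1^\ell\ne(-1)^\ell$.

Choose an adapted $\gamma$. Its centralizer in $\g^s$ is $\g^t$. Let $\fu_t$ be the sum of the positive eigenspaces of $\operatorname{ad}\gamma$ on $\g^s$. Everything below holds for any choice of $\gamma$.

On an eigenspace $E$ of $s$, an element $e\in\fu_t$ strictly lowers a flag whose quotients are the eigenspaces of $t$ in $E$. There are at most $\ell$ of these, so $e^\ell=0$. By the description of Richardson orbits in type A \cite[\S7.2]{CM}, the dimensions $m_1,\dots,m_k$ of any $k$ of these eigenspaces satisfy
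\begin{equation}\label{jordan}
m_1+\dots+m_k\le\dim\ker(e^k|_E).
\end{equation}

Let $\hO_t$ be the completed local ring of $T$ at $t$. Let $I_{Y,t}\subseteq\hO_t$ be the ideal generated by $J(Y\cap\fu_t,\fu_t)^{(\ell)}$.

\begin{proposition}\label{local}
For $f\in R$ we have $f\Delta\in I_Y\hO_t$ if and only if $f\in I_{Y,t}$. Hence $f\in\fa_Y$ if and only if $f\in I_{Y,t}$ for all $t\in T$.
\end{proposition}

\begin{proof}
Choose the positive roots so that $\gamma$ is dominant. Let $L$ be the connected centralizer of $t$, let $d$ be as in Lemma \ref{K}(4), and put $J'=J(Y\cap\fu_t,\fu_t)$. The weights of $\fn/\fu_t$ are the positive roots of $L$ and some roots that are nontrivial on $s$. So Lemma \ref{K}(1) gives
\[
d\,J'\hO_s\subseteq J_Y\hO_s\subseteq J'\hO_s .
\]
The $\ell$th power map induces a $W_L$-equivariant isomorphism $\hO_s\to\hO_t$, which takes $d$ to a unit multiple of $\Delta$. It therefore suffices to show, for $W_L$-invariant $g\in\hO_s$, that $gd\in J_Y\hO_s$ if and only if $g\in J'\hO_s$.

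The first inclusion gives ``if''. For the converse, $D_L$ is linear over $\C[T]^{W_L}$ and $W_L$ fixes $s$, so $D_L$ extends to $\hO_s$. It preserves $J'\hO_s$ by Lemma \ref{K}(4). Now use the second inclusion and $D_L(gd)=|W_L|\,g$.
\end{proof}

\begin{corollary}\label{zeros}
\begin{enumerate}
\item The ideal $\fa_Y$ vanishes at $t$ if and only if $\fu_t\not\subseteq Y$.
\item For $Y\subseteq\mathfrak{gl}_N$, restriction from $GL_N$ to $SO_N$ sends $\fa_Y$ into $\fa_{Y\cap\mathfrak{so}_N}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) If $\fu_t\not\subseteq Y$, then $I_{Y,t}$ is proper by Lemma \ref{K}(3), so $\fa_Y$ vanishes at $t$. If $\fu_t\subseteq Y$, then $\Delta\in I_Y\hO_t$. The $W$-stable ideal $(I_Y:\Delta)$ of $\C[T]$ then contains a function equal to $1$ on $Wt$, and its average lies in $\fa_Y$.

(2) For $t$ in the torus of $SO_N$, use the same $\gamma$ for both groups. Then $\fu_t$ for $SO_N$ is the intersection of $\mathfrak{so}_N$ with $\fu_t$ for $GL_N$. Apply Lemma \ref{K}(1),(2) and Proposition \ref{local}.
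\end{proof}

Put $\xi=\exp(\pi i/\ell)$. Let $\OO$ be the orbit of a nilpotent $e$ with $e^\ell=0$. Choose $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h$ diagonal, and set
\[
t_\OO=\exp(\pi ih/\ell).
\]
This element is well defined up to $W$. A Jordan block of size $d$ contributes the eigenvalues $\xi^{d-1},\xi^{d-3},\dots,\xi^{1-d}$. Since $d\le\ell$, the matrix $h$ is adapted to $t_\OO$. The resulting space $\fu_{t_\OO}$ is the sum of the positive even eigenspaces of $\operatorname{ad}h$. It contains $e$ and lies in $\overline\OO$ \cite[\S4.1]{CM}. Therefore
\begin{equation}\label{test}
\fa_Y\text{ vanishes at }t_\OO\iff\OO\not\subseteq Y .
\end{equation}

\subsection{Schur functions of cores}
Let $\lambda$ be a partition of $N$ with parts at most $\ell$, and let $m_a$ be the number of parts greater than $a$. The set
\[
B(\lambda)=\{a+\ell j\mid 0\le a<\ell,\ 0\le j<m_a\}
\]
has $N$ elements. Define a partition $\kappa=\kappa(\lambda)$ by $\{\kappa_i+N-i\mid 1\le i\le N\}=B(\lambda)$. It is an $\ell$-core, and it does not change when a part $\ell$ is added to $\lambda$. By the Murnaghan--Nakayama rule, the Schur function $s_\kappa$ is a polynomial in the power sums $p_k$ with $\ell\nmid k$. We evaluate symmetric functions on the $N$ eigenvalues of $t\in T$.

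Suppose $\lambda$ has an odd part and its even parts have even multiplicity. Then it is the Jordan type of a unique nilpotent $SO_N$-orbit $\OO_\lambda$. Closure relations between $\OO_\lambda$ and any other orbit are given by the dominance order \cite[\S5.1, \S6.2]{CM}.

\begin{proposition}\label{core}
For such $\lambda$ and $\OO=\OO_\lambda$, we have $s_\kappa\in\fa_{\overline\OO}$ and $s_\kappa(t_\OO)\ne0$.
\end{proposition}

\begin{proof}
First take $G=GL_N$, and let $Y$ be the closure of the orbit of type $\lambda$. It contains the nilradical of a parabolic with blocks of sizes $m_0,\dots,m_{\ell-1}$. So $J_Y$ contains the product $v$ of the Vandermonde determinants of these blocks. By Laplace expansion, $s_\kappa\Delta=\pm\det(t_i^b)_{b\in B(\lambda)}$ is a signed sum of $W$-translates of a monomial multiple of $v^{(\ell)}$. Thus $s_\kappa\in\fa_Y$, and Corollary \ref{zeros}(2) gives the first claim.

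Put $g_d=\prod_{j=1}^d(z-\xi^{d+1-2j})$ and $g=\prod_i g_{\lambda_i}$. Up to sign, $s_\kappa(t_\OO)$ is the determinant expressing the monomials $z^b$, $b\in B(\lambda)$, in the basis $1,\dots,z^{N-1}$ of $\C[z]/(g)$. (For distinct roots this is the bialternant formula, and it extends by continuity.) So we must show that a polynomial $P$ in the span of these monomials is zero if $g$ divides it.

We prove this for all partitions with parts at most $\ell$, by induction on the number of parts. Let $d$ be the largest part and $c=(-1)^{d-1}$, so that $g_d$ divides $z^\ell-c$. Since $m_a=0$ for $a\ge d$, the remainder of $P$ modulo $z^\ell-c$ has degree less than $d$. It is divisible by $g_d$, so it is zero. Hence $P=(z^\ell-c)P'$, where $P'$ is in the span attached to $\lambda$ with the part $d$ removed.

For a part $d'$, the polynomial $g_{d'}$ divides $g_d$ if $d'\equiv d\pmod2$, and is prime to $z^\ell-c$ otherwise. So $(z^\ell-c)/g_d$ is prime to $g$, and $g/g_d$ divides $P'$. By induction $P'=0$.
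\end{proof}

\section{Tilting modules and cells}

In this section and the next, $G=SO_N$ with $N=2n\ge4$ arbitrary. The characters of the indecomposable objects of $\T_N$ form a basis of $R$.

\subsection{The character formula}
Let $Q$ be the root lattice. The affine Weyl group $W_a=W\ltimes Q$ acts on $\Z^n$, with $\beta\in Q$ translating by $\ell\beta$, and hence it acts on $\C[T]$. A fundamental domain is
\[
A=\{\nu\in\Z^n\mid 0\le(\nu,\alpha)\le\ell\text{ for all positive roots }\alpha\}.
\]
The stabilizer $W_\nu$ of $\nu\in A$ is a finite standard parabolic subgroup.

Let $C_w=\sum_yP_{y,w}(1)\,y$ be the Kazhdan--Lusztig basis of $\C W_a$. Its structure constants are nonnegative, and $y\le_Rw$ means that $C_y$ occurs in some $C_wC_u$. The sum $C_\nu$ of the elements of $W_\nu$ belongs to this basis. The left ideal $\C W_a\,C_\nu$ is spanned by the $C_y$ with $y$ longest in $yW_\nu$. Let $W^+$ be the set of $w$ that are shortest in $Ww$. If $w\notin W^+$, then $\chi(C_wf)=0$ for all $f$.

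\begin{theorem}[Soergel]\label{soergel}
The indecomposable objects $M(w,\nu)$ of $\T_N$ are indexed by the pairs with $\nu\in A$, $w\in W^+$ and $w$ longest in $wW_\nu$. The highest weight of $M(w,\nu)$ is $w\nu-\rho$, and
\[
\ch M(w,\nu)=|W_\nu|^{-1}\chi(C_we^\nu).
\]
\end{theorem}

This is the formula of \cite[\S7]{So1}, proved in \cite{So2}. It does not require a regular weight in $A$. Indeed, \cite{So2} expresses tilting multiplicities at negative level as composition multiplicities at positive level, and \cite{KT} computes these for singular weights too. The equivalence of \cite{KL} with quantum groups holds for all $\ell\ge3$ in types A and D; see \cite[\S7]{Ta} and \cite[\S2]{Ko}.

\subsection{Cells and nilpotent orbits}
Identify the antispherical module $\sgn\otimes_{\C W}\C W_a$ with $\C[Q]$ by means of the translations, and let $f_w$ be the image of $1\otimes C_w$. Then
\begin{equation}\label{fw}
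\chi(C_we^\lambda)=\chi(f_w^{(\ell)}e^\lambda)\qquad(\lambda\in\Z^n).
\end{equation}
Let $\OO(w)$ be the nilpotent orbit attached to the two-sided cell of $w$ by \cite[Theorem 4.8]{Lu}.

\begin{theorem}[Lusztig, Lusztig--Xi, Bezrukavnikov]\label{cells}
Let $y,w\in W^+$.
\begin{enumerate}
\item Each fibre of $w\mapsto\OO(w)$ on $W^+$ is one right cell. It is finite if the orbit is distinguished.
\item $y\le_Rw$ if and only if $\OO(y)\subseteq\overline{\OO(w)}$.
\item The $f_w$ with $\OO(w)\subseteq Y$ generate the ideal $J_Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Theorem 1.2]{LX} and \cite[Theorem 8.1]{Lu}, and ``only if'' in (2) follows from \cite[Theorem 4(b)]{Be1}. We explain how to read off the rest.

Consider the bounded derived category of coherent sheaves on the Springer resolution, equivariant for the adjoint group. By \cite{AB} it has a bounded $t$-structure whose heart has finite length, with simple objects $L_w$ for $w\in W^+$. The class of $L_w$ is $\pm f_w$. (Other conventions change this by an element of $W$ or by duality, and both preserve $J_Y$.) Twisting by a line bundle is a convolution on the right, so it sends $L_w$ to a complex whose constituents $L_u$ have $u\le_Rw$.

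By \cite[Theorem 55]{Be2}, a complex is supported over $Y$ if and only if all its constituents $L_u$ have $\OO(u)\subseteq Y$. That theorem is stated on the Steinberg variety. One passes to the Springer resolution by direct image along a projection, and back along the diagonal. The equivariant $K$-group of the preimage of $Y$ is that of $Y\cap\fn$ for the adjoint torus, so (3) follows.

Finally let $\OO(y)\subseteq\overline{\OO(w)}$, and let $Z$ be the preimage of $\overline{\OO(y)}$. The support of $L_w\otimes^L\mathcal O_Z$ maps onto $\overline{\OO(y)}$, so this complex has a constituent $L_u$ with $\OO(u)=\OO(y)$. Line bundles generate the derived category, so $u\le_Rw$. By (1), $y\le_Rw$.
\end{proof}

For $M=M(w,\nu)$ put $\OO(M)=\OO(w)$.

\begin{proposition}\label{basis}
The characters of the indecomposable $M$ with $\OO(M)\subseteq Y$ form a basis of $\fa_Y$.
\end{proposition}

\begin{proof}
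By Theorem \ref{cells}(3) and \eqref{fw}, $\fa_Y$ is spanned by the elements $\chi(C_we^{u\nu})$ with $w\in W^+$, $\OO(w)\subseteq Y$, $u\in W_a$ and $\nu\in A$. Up to scalars these include the stated characters. Conversely, $|W_\nu|\,C_we^{u\nu}=C_wuC_\nu e^\nu$, and $C_wuC_\nu$ is a combination of elements $C_y$ with $y\le_Rw$ and $y$ longest in $yW_\nu$. Now apply Theorems \ref{soergel} and \ref{cells}(2).
\end{proof}

\subsection{Periodic operators}
Without regular blocks we need a substitute for wall crossing. Let $\fk$ be the algebra of linear operators on $\C[z^{\pm1}]$ that commute with multiplication by $z^\ell$ and with $z\mapsto z^{-1}$. Let $\fd\subseteq\fk$ consist of the diagonal operators $z^a\mapsto\varphi(a)z^a$, where $\varphi$ is even and $\ell$-periodic.

\begin{lemma}\label{lie}
The Lie algebra $\fk'$ generated by $\fd$ and $z+z^{-1}$ contains $z^k+z^{-k}$ whenever $\ell\nmid k$. Together with the operators $z^k+z^{-k}$ for $\ell\mid k$, it spans $\fk$.
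\end{lemma}

\begin{proof}
The operators commuting with $z^\ell$ form the matrix algebra $\operatorname{Mat}_\ell(\C[z^{\pm\ell}])$, which we grade by the degree in $z$. Conjugation by $z\mapsto z^{-1}$ is an involution $x\mapsto\bar x$ that reverses degrees. So $\fk$ is spanned by $\fd$ and the elements $x+\bar x$ with $x$ homogeneous of positive degree.

For $a\in\Z/\ell$, let $x_a$ send $z^j$ to $z^{j+1}$ if $j\equiv a$, and to $0$ otherwise. These are the Chevalley generators of the positive part of the loop algebra of $\mathfrak{sl}_\ell$. So their Lie monomials span all traceless operators of positive degree.

The element $b_a=x_a+\bar x_a$ has $\fd$-weight $\varphi\mapsto\varphi(a+1)-\varphi(a)$. This weight is zero only for $2a+1\equiv0$. Otherwise it determines $\pm a$ and $\pm(a+1)$ modulo $\ell$, and hence $a$. As the weights are distinct and $z+z^{-1}=\sum_ab_a$, each $b_a$ lies in $\fk'$.

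A Lie monomial of length $k$ in the $b_a$ is traceless and has degree at most $k$. Its component of degree $k$ is the same monomial in the $x_a$. By induction on the degree, $x+\bar x\in\fk'$ for every traceless $x$ of positive degree. If $\ell\nmid k$, all operators of degree $k$ are traceless. If $\ell\mid k$, then $z^k$ spans a complement to the traceless ones.
\end{proof}

Let $\fk$ act as a Lie algebra on $\C[T]=\C[z^{\pm1}]^{\otimes n}$. The action commutes with $W$, so it descends along $\chi$ to $R$. There $z^k+z^{-k}$ acts as multiplication by $p_k$. An element $\varphi\in\fd$ multiplies $e^\lambda$ by $\sum_i\varphi(\lambda_i)$, which is constant on $W_a$-orbits. So every $\ch M(w,\nu)$ is an eigenvector for $\fd$.

\begin{corollary}\label{bounded}
Let $f$ be a polynomial in the $p_k$ with $\ell\nmid k$. There is an integer $a$, independent of $N$, such that $f\in R$ is a combination of characters of indecomposable summands of the modules $V_N^{\otimes b}$ with $b\le a$.
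\end{corollary}

\begin{proof}
By Lemma \ref{lie}, multiplication by $f$ is given by a noncommutative polynomial, independent of $N$, in elements of $\fd$ and multiplication by $p_1=\ch V_N$. Apply it to $1=\ch\one$.
\end{proof}

\subsection{Thick ideals of tilting modules}

\begin{theorem}\label{finite rank}
For indecomposable $M,M'\in\T_N$, we have $M'\in\gen M$ if and only if $\OO(M')\subseteq\overline{\OO(M)}$. The orbits $\OO(M)$ are exactly the orbits of elements $e$ with $e^\ell=0$.
\end{theorem}

\begin{proof}
Since $\fa_Y$ is an ideal, ``only if'' follows from Proposition \ref{basis}.

For the converse, let $\mathfrak c\subseteq R$ be the span of the characters of the objects of $\gen M$. It is stable under $\fd$ and all $p_k$, hence under $\fk$ by Lemma \ref{lie}. Let $\widehat W$ be the group generated by the permutations and sign changes of $\Z^n$ and the translations by $\ell\Z^n$. Then $\End_{\widehat W}\C[T]=(\fk^{\otimes n})^{S_n}$. In characteristic zero this algebra is generated by the image of the Lie algebra $\fk$. So it preserves $\mathfrak c$.

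For $\nu,\mu\in A$ and $u\in W_a$, let $\theta_{\nu,u,\mu}$ be the $W_a$-endomorphism of $\C[T]$ that sends $e^\nu$ to $C_\nu C_uC_\mu e^\mu$ and kills the other orbits. By Theorem \ref{soergel} and positivity of the structure constants, it acts on $R$ by a nonnegative matrix in the tilting basis.

Now let $M=M(w,\nu)$ and $M'=M(y,\mu)$ with $\OO(y)\subseteq\overline{\OO(w)}$. By Theorem \ref{cells}(2), $C_y$ occurs in some $C_wC_u$. Then $\ch M'$ occurs in $\theta_{\nu,u,\mu}(\ch M)$. The group $\widehat W$ permutes the reflection hyperplanes of $W_a$. So $\widehat W=W_a\rtimes\Omega$, where the finite group $\Omega$ stabilizes the fundamental alcove and acts on $W_a$ by Coxeter automorphisms. The operator
\[
\sum_{\omega\in\Omega}\omega\,\theta_{\nu,u,\mu}\,\omega^{-1}=\sum_{\omega\in\Omega}\theta_{\omega\nu,\,\omega u\omega^{-1},\,\omega\mu}
\]
commutes with $\widehat W$, so it preserves $\mathfrak c$. All its terms are nonnegative, so $\ch M'$ occurs in the image of $\ch M$. Hence $M'\in\gen M$.

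The set $Y=\{e\mid e^\ell=0\}$ contains every $\fu_t$. So $\fa_Y=R$ by Corollary \ref{zeros}(1), and every $\OO(M)$ lies in $Y$. For an orbit $\OO\subseteq Y$ with boundary $\partial\OO$, \eqref{test} shows $\fa_{\overline\OO}\ne\fa_{\partial\OO}$. So $\OO$ occurs.
\end{proof}

\section{Positivity of characters}

\subsection{Distinguished orbits}
A nilpotent orbit in $\mathfrak{so}_N$ is distinguished when its Jordan blocks have distinct odd sizes. Put $[d]=\sin(d\pi/\ell)/\sin(\pi/\ell)$.

\begin{lemma}\label{PF}
Let $\OO$ be distinguished, with blocks of size at most $\ell$. Then $\ch M(t_\OO)\ge0$ for all $M\in\T_N$.
\end{lemma}

\begin{proof}
By Theorems \ref{cells}(1) and \ref{finite rank}, the indecomposables with orbit $\OO$ form a finite nonempty set $M_1,\dots,M_m$. They give a basis of the $R$-module $H=\fa_{\overline\OO}/\fa_{\partial\OO}$, in which every tilting character acts by a nonnegative matrix.

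By Theorem \ref{finite rank} and \eqref{retract}, $M_j$ is a summand of $M'\otimes M_i$ for some indecomposable summand $M'$ of $M_j\otimes M_i^*$. Then $\gen{M'}=\gen{M_j}$, so $\OO(M')=\OO$. Hence $b=\sum_k\ch M_k$ acts on $H$ by a strictly positive matrix. Let $\phi\in H^*$ be its Perron--Frobenius eigenvector, which is positive on the basis. Its eigenspace is a line and $R$ is commutative. So there is $t\in T$ with
\[
\phi(fx)=f(t)\phi(x)\qquad(f\in R,\ x\in H).
\]
For every $M\in\T_N$, the number $\ch M(t)$ is then nonnegative and equals the spectral radius of $\ch M$ on $H$. We show that $t$ is conjugate to $t_\OO$.

By \eqref{test}, evaluation at $t_\OO$ is a nonzero functional on $H$. So $p_1(t_\OO)$ is an eigenvalue of $p_1=\ch V_N$, and
\begin{equation}\label{lower}
p_1(t)\ge p_1(t_\OO)=\sum_d[d],
\end{equation}
where $d$ runs over the block sizes of $\OO$.

Next, $b(t)\ne0$, while $\fa_{\partial\OO}$ kills $H$ and so vanishes at $t$. By Corollary \ref{zeros}(1), $\fu_t$ contains an element $e\in\OO$. It commutes with $s=t^\ell$. An eigenvalue $c\ne\pm1$ of $s$ would force repeated Jordan blocks, since the eigenspaces for $c$ and $c^{-1}$ are dual. So $\C^N=E_+\oplus E_-$ with $s=\pm1$ on $E_\pm$. Both summands have even dimension, because $s\in T$.

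Fix a sign. List the $\ell$th roots of $\pm1$ so that their real parts satisfy $c_1\ge\dots\ge c_\ell$, and let $m_1,\dots,m_\ell$ be their multiplicities in $t$. By \eqref{jordan},
\begin{equation}\label{partial}
m_1+\dots+m_k\le\sum_d\min(d,k),
\end{equation}
where $d$ now runs over the block sizes on $E_\pm$. Equality holds for $k=\ell$. Summation by parts gives
\[
\operatorname{tr}(t|_{E_\pm})=\sum_kc_km_k\le\sum_d(c_1+\dots+c_d).
\]
For odd $d$, the sum $c_1+\dots+c_d$ equals $[d]$ on $E_+$ and $\cos(\pi/\ell)[d]$ on $E_-$.

If $E_-\ne0$, it has at least two blocks, so one of them has $d<\ell$ and $[d]>0$. This contradicts \eqref{lower}. Hence $E_-=0$, and \eqref{lower} forces equality in \eqref{partial} whenever $c_k>c_{k+1}$, that is, for all odd $k$. Since $m_{2j}=m_{2j+1}$, these equalities determine the multiplicities. Those of $t_\OO$ satisfy the same equalities. So $t$ and $t_\OO$ have the same eigenvalues. One of these is $1$, so $t\in Wt_\OO$.
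\end{proof}

\subsection{Arbitrary orbits}

\begin{theorem}\label{positivity}
Let $\OO$ be a nilpotent orbit with blocks of size at most $\ell$, and let $M\in\T_N$ be indecomposable. Then $\ch M(t_\OO)\ge0$, with strict inequality if and only if $\OO\subseteq\overline{\OO(M)}$.
\end{theorem}

\begin{proof}
Remove pairs of equal blocks, of sizes $d_1,\dots,d_m$, until only distinct odd sizes remain. Their sum $N_0$ is even, and is either $0$ or at least $4$. Restrict $M$ to the Levi subalgebra for $SO_{N_0}\times\prod_iGL_{d_i}$, twisted by the diagram automorphism if necessary. The restriction is tilting. So $\ch M(t_\OO)$ is a sum of products of values of tilting characters of the factors.

The values for $SO_{N_0}$ are nonnegative by Lemma \ref{PF}. For $GL_d$ with $d\le\ell$ we evaluate at $(\xi^{d-1},\dots,\xi^{1-d})$. An indecomposable tilting module with highest weight outside the open fundamental alcove has quantum dimension zero \cite{AP}. By homogeneity and Galois conjugation its character vanishes at our point. If the highest weight $\lambda$ is inside the alcove, the module is a Weyl module and the value is $\prod_{\alpha>0}[(\lambda+\rho,\alpha)]/[(\rho,\alpha)]>0$. This proves nonnegativity.

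Put $Y=\overline{\OO(M)}$. If $\OO\not\subseteq Y$, then $\ch M(t_\OO)=0$ by \eqref{test}. Conversely, suppose $\ch M(t_\OO)=0$. By nonnegativity the same holds for every summand of every $M\otimes M'$. The characters of these summands span $\fa_Y$, by Theorem \ref{finite rank} and Proposition \ref{basis}. So $\OO\not\subseteq Y$ by \eqref{test}.
\end{proof}

\section{Thick ideals}

\subsection{The type of an indecomposable object}
For $\tau\in\PP$ and admissible $N>|\tau|$, let $\tau[N]$ be the partition of $N$ obtained by adding parts equal to $\ell$. It has an odd part, so it determines an orbit $\OO_{\tau[N]}$. Write $t_{\tau,N}$ for the corresponding element of $T$. For $1\le j<\ell$ we have $\sum_i\min(\tau[N]_i,j)=k_j(\tau)+jN/\ell$. So the relation in \S\ref{intro:ideals} is a partial order, and
\begin{equation}\label{order}
\tau\le\tau'\iff\OO_{\tau[N]}\subseteq\overline{\OO_{\tau'[N]}}
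\end{equation}
for every admissible $N>|\tau|,|\tau'|$. For $X\in\D$ define
\begin{equation}\label{dim}
\dim_\tau X=\ch F_N(X)(t_{\tau,N}).
\end{equation}
A block of size $\ell$ contributes each $\ell$th root of unity once as an eigenvalue. So by Lemma \ref{cycle}, $\dim_\tau X$ does not depend on $N$. It is additive and multiplicative in $X$, and it is nonnegative by Theorem \ref{positivity}. For example, $\dim_\tau V=\sum_i[\tau_i]$.

\begin{proposition}\label{type}
Let $X\in\D$ be indecomposable. There is a unique $\tau(X)\in\PP$ such that
\[
\dim_\tau X>0\iff\tau\le\tau(X)\qquad(\tau\in\PP).
\]
For all large admissible $N$, the module $F_N(X)$ is indecomposable with orbit $\OO_{\tau(X)[N]}$.
\end{proposition}

\begin{proof}
By Lemma \ref{stable} there is an admissible $N_0$ such that $F_N(X)$ is indecomposable for all admissible $N\ge N_0$. Let $\tau_0=(1^{N_0})\in\PP$. Lemma \ref{cycle} gives $\dim_{\tau_0}X=\dim_\C F_{N_0}(X)>0$.

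Let $N>N_0$. By Theorem \ref{positivity}, the Jordan type of $\OO(F_N(X))$ dominates $\tau_0[N]$. By Theorem \ref{finite rank} its parts are at most $\ell$. So it equals $\tau_N[N]$ for some $\tau_N\in\PP$ with $|\tau_N|\le N_0$. By Theorem \ref{positivity} and \eqref{order}, for $|\tau|<N$ we have $\dim_\tau X>0$ if and only if $\tau\le\tau_N$. Taking $\tau=\tau_{N'}$ shows $\tau_{N'}\le\tau_N$ for all $N,N'>N_0$. So $\tau_N$ is independent of $N$, and it has the required properties.
\end{proof}

\begin{proposition}\label{onto}
Every $\tau\in\PP$ equals $\tau(X)$ for some indecomposable $X\in\D$.
\end{proposition}

\begin{proof}
The core $\kappa=\kappa(\tau[N])$ is independent of $N$. Choose $a$ for $f=s_\kappa$ as in Corollary \ref{bounded}. Let $X_1,\dots,X_m$ represent the isomorphism classes of indecomposable summands of the objects $V^{\otimes b}$ with $b\le a$. Take an admissible $N>\max(2a,|\tau|)$ so large that the last assertion of Proposition \ref{type} holds for each $X_i$.

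By Lemma \ref{stable}, the $F_N(X_i)$ are pairwise non-isomorphic, and they are all the indecomposable summands of the $V_N^{\otimes b}$ with $b\le a$. Hence
\[
s_\kappa=\sum_ic_i\ch F_N(X_i)
\]
for some $c_i\in\C$. By Propositions \ref{core} and \ref{basis}, $\tau(X_i)\le\tau$ whenever $c_i\ne0$. Proposition \ref{core} also gives $s_\kappa(t_{\tau,N})\ne0$, so one of these $X_i$ has $\dim_\tau X_i\ne0$. For this object $\tau\le\tau(X_i)$, and so $\tau(X_i)=\tau$.
\end{proof}

\subsection{Classification of thick ideals}
For a lower set $S\subseteq\PP$, let $\I_S$ be the class of objects all of whose indecomposable summands $X$ have $\tau(X)\in S$. By Proposition \ref{type},
\[
\I_S=\{X\mid\dim_\tau X=0\text{ for all }\tau\notin S\}.
\]
Together with Propositions \ref{type} and \ref{onto}, the next result proves Theorem \ref{main}.

\begin{theorem}\label{classification}
For indecomposable $X,X'\in\D$, we have $X'\in\gen X$ if and only if $\tau(X')\le\tau(X)$. The map $S\mapsto\I_S$ is an isomorphism from the lattice of lower sets of $\PP$ to the lattice of thick ideals of $\D$.
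\end{theorem}

\begin{proof}
Criterion \eqref{retract} involves only the objects $X'$ and $X'\otimes X^*\otimes X$. For large admissible $N$, the functor $F_N$ is fully faithful on these by Lemma \ref{stable}. So $X'\in\gen X$ if and only if $F_N(X')\in\gen{F_N(X)}$. By Theorem \ref{finite rank}, Proposition \ref{type} and \eqref{order}, this means $\tau(X')\le\tau(X)$.

It follows that each $\I_S$ is a thick ideal. By Proposition \ref{onto}, $\I_S$ determines $S$. The same proposition shows that the types of the indecomposables in any thick ideal $\I$ form a lower set $S$, and then $\I=\I_S$. The bijection clearly respects inclusions in both directions.
\end{proof}

\subsection{Prime ideals}
A proper thick ideal is \emph{prime} if it contains $X$ or $X'$ whenever it contains $X\otimes X'$.

\begin{corollary}\label{primes}
\begin{enumerate}
\item Every thick ideal of $\D$ is generated by one object. A nonzero thick ideal is contained in only finitely many thick ideals.
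\item The prime thick ideals are $0$ and the pairwise distinct nonzero ideals $\{X\mid\dim_\tau X=0\}$, for $\tau\in\PP$.
\end{enumerate}
\end{corollary}

\begin{proof}
A part $d<\ell$ contributes $\min(d,j)(\ell-\max(d,j))/\ell\ge1/\ell$ to $k_j$. So for fixed $\tau'$, all but finitely many $\tau\in\PP$ satisfy $\tau\le\tau'$. Hence a nonempty lower set has finite complement and is generated by finitely many elements. This gives (1).

Since each $\dim_\tau$ is multiplicative, a proper ideal $\I_S$ is prime if and only if any two elements of $\PP\setminus S$ have a common lower bound in $\PP\setminus S$. This holds for $S=\varnothing$ by the first paragraph. Otherwise $\PP\setminus S$ is finite, and the condition says that it equals $\{\tau'\mid\tau'\ge\tau\}$ for some $\tau$. Each set of this form is finite while $\PP$ is infinite, so the corresponding ideal is nonzero.
\end{proof}

\begin{example}\label{example}
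For $m-2n\equiv\delta\pmod\ell$, let $\tau_{m|2n}\in\PP$ have $2n$ parts equal to $\ell-1$ and $m$ parts equal to $1$. Then
\[
k_j(\tau_{m|2n})=\frac{m(\ell-j)+2nj}{\ell}.
\]
The partitions with $m-2n=\delta$ form a descending chain, indexed like the chain of kernels of the functors to $OSp(m|2n)$-modules in \cite{CH}. On the other hand, replacing $(m,n)$ by $(m+2\ell,n-\ell)$ raises $k_1$ and lowers $k_{\ell-1}$. So $\PP$ contains antichains of every finite size.

For $\ell=3$ these partitions exhaust $\PP$, and $\tau_{m|2n}\le\tau_{m'|2n'}$ if and only if $m+n\ge m'+n'$ and $m+4n\ge m'+4n'$.
\end{example}

\section{Related questions and open problems}

\subsection{Even order}
We have not treated the case where $q^2$ has even order $\ell$. Then $\g^t$ need not be a Levi subalgebra of $\g^{t^\ell}$, so Proposition \ref{local} does not apply. We also expect the poset to change. For even $\ell$, the pairs of blocks $(\ell,\ell)$ and $(\ell+1,\ell-1)$ both contribute zero to every $p_k$ with $\ell\nmid k$.

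\subsection{Quantum supergroups}
Example \ref{example} suggests that the objects killed by the functor from $\D$ to $U_q(\mathfrak{osp}(m|2n))$-modules are those with $\dim_{\tau_{m|2n}}X=0$. For $\ell>3$ there are further prime ideals. Is each of them the kernel of a monoidal functor to an abelian tensor category, as in finite rank \cite{CEO,Co2}?

\subsection{Ideals of morphisms}
At $q=1$ a tensor ideal of morphisms is determined by the objects it kills \cite{Co1}. For quantum tilting modules this fails in general, although it holds for prime ideals \cite{CEO}. We do not know whether Corollary \ref{primes} also classifies the prime tensor ideals of morphisms in $\D$.

\end{document}
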